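\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\hs}[1]{\lVert#1\rVert_{\rm HS}}
\newcommand{\scapro}[2]{\langle #1,#2\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\1}{\mathbf 1}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\SHS}{\mathcal S_{\rm adp}^{\rm HS}}
\newcommand{\Sop}{\mathcal S_{\rm adp}^{1,{\rm op}}}
\newcommand{\IHS}{\mathcal I_{\rm prd}^{\rm HS}}

\title{Integrability with respect to canonical $\alpha$-stable\\ cylindrical L\'evy processes without decoupling}
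\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bod\'o and Riedle proved that a predictable process with values in the Hilbert-Schmidt operators is integrable with respect to a canonical $\alpha$-stable cylindrical L\'evy process exactly when almost all of its paths lie in $L^\alpha$. We give a short, elementary proof of this theorem for all $\alpha\in(0,2)$, using neither decoupling inequalities nor L\'evy measures. Averaging the exponential martingale of the integral over a Gaussian test vector yields a substitute for It\^o's isometry, and a single stopping time then gives both directions of the theorem. The resulting two-sided estimates have absolute constants.
\end{abstract}

\noindent\textbf{\textit{AMS 2010 subject classification:}} 60H05, 60G20, 60G52.

\section{Introduction}

The canonical $\alpha$-stable cylindrical L\'evy process $L$ is the heavy-tailed counterpart of cylindrical Brownian motion. In infinite dimensions it does not take values in the underlying Hilbert space, and it cannot be split into small and large jumps. Nevertheless, its integrands have as simple a description as in the Brownian case. By the main theorem of Bod\'o and Riedle \cite[Th.\ 6.1]{BR22}, a predictable process $\Psi$ with values in the Hilbert-Schmidt operators is integrable with respect to $L$ if and only if
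\[
A(\Psi):=\int_0^T\hs{\Psi(t)}^\alpha\dd t<\infty\qquad\text{almost surely.}
\]

Our aim is to show that the proof can also be nearly as simple as in the Brownian case. We establish that adapted step processes satisfy
\begin{equation}\label{eq.intro}
\frac1{12}\,E[A(\Psi)]\le E\bigg[\Big\lVert\int_0^T\Psi\dd L\Big\rVert^2\wedge1\bigg]\le 12\,E[A(\Psi)]
\qquad\text{if }A(\Psi)\le\frac18 .
\end{equation}
With \eqref{eq.intro} in place of It\^o's isometry, the theorem follows by localisation and approximation.

For real-valued stable processes, the $L^\alpha$ criterion goes back to Rosi\'nski and Woyczy\'nski \cite{RW86}, who represented the integral as a stable process run with the clock $\int_0^t|\Psi(s)|^\alpha\dd s$; see also Kallenberg \cite{Kal92} and Kallsen and Shiryaev \cite{KS01}. The exponential martingale that we use comes from this line of work. A Fourier-analytic upper bound for stopped real-valued stable integrals appears in Jim\'enez \cite{Jim26}. For general real semi-martingales, Kwapie\'n and Woyczy\'nski \cite{KW92} describe the integrands by means of decoupled tangent sequences.

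In the cylindrical setting, Jakubowski and Riedle \cite{JR17} constructed the integral for c\`agl\`ad integrands. Kosmala and Riedle \cite{KR22} proved a tail inequality in the stable case, which implies the upper bound in \eqref{eq.intro} with a constant depending on $\alpha$. The proof in \cite{BR22} first treats deterministic integrands. It combines a moment bound from \cite{KR22} with the spectral representation of the cylindrical L\'evy measure and with convergence criteria for infinitely divisible laws on Hilbert spaces. It then constructs a tangent sequence on a product space and applies two decoupling inequalities from \cite{KW92}. Decoupling also underlies the extension to arbitrary cylindrical L\'evy processes in \cite{BR25} and the recent treatment of L\'evy bases in \cite{Rie26}. The present argument is confined to the stable case and does not recover these more general results.

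Our starting point is the identity
\[
E\big[e^{V(h)}-1\big]=E\big[e^{V(h)}\big(1-\cos\scapro{X}{h}\big)\big],
\]
where $X=\int_0^T\Psi\dd L$ and $V(h)=\int_0^T\norm{\Psi(t)^*h}^\alpha\dd t$. We integrate it in $h$ against a standard Gaussian measure. For each fixed $\omega$, the integrand on the left then becomes comparable to $A(\Psi)$, and the one on the right to $\norm{X}^2\wedge1$. This gives both halves of \eqref{eq.intro} at once. Gaussian averaging of characteristic functions is familiar from the proof of the Minlos-Sazonov theorem; see \cite[Ch.\ VI]{VTC87}. Our use of Jensen's inequality with the eigenvalues of $FF^*$ as weights follows \cite[Le.\ 3.5]{BR22}, and the stopping argument is the classical one behind Lenglart's inequality \cite{Len77}. What we add is the observation that these devices together give \eqref{eq.intro}, and hence the whole theorem.

Section 2 fixes the notation. Section 3 recalls the notion of integrability from \cite{BR22} and proves an approximation lemma. Estimate \eqref{eq.intro} is derived in Section 4. Section 5 contains the main theorem and its proof, followed by a dominated convergence result.

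\section{Preliminaries}

Throughout, $G$ and $H$ are real separable Hilbert spaces, $T>0$, and $\alpha\in(0,2)$. We write $L_2(G,H)$ for the Hilbert-Schmidt operators from $G$ to $H$, with norm $\hs{\cdot}$, and $L(H,H)$ for the bounded operators on $H$. We shall often use that
\begin{equation}\label{eq.triangle}
\hs{F+F'}^\alpha\le2\hs{F}^\alpha+2\hs{F'}^\alpha\qquad\text{for }F,F'\in L_2(G,H).
\end{equation}

Let $(\Omega,\Sigma,P)$ be a complete probability space. For a separable metric space $S$, let $L^0_P(\Omega,S)$ be the space of $S$-valued random variables with the topology of convergence in probability. A \emph{cylindrical L\'evy process} in $G$ is a family $(L(t):t\ge0)$ of continuous linear maps $L(t)\colon G\to L^0_P(\Omega,\R)$ such that $(L(t)g_1,\dots,L(t)g_n)_{t\ge0}$ is a L\'evy process in $\R^n$ for every finite choice of $g_1,\dots,g_n\in G$. We assume that $L$ is \emph{canonical $\alpha$-stable}, which means $E[e^{iL(t)g}]=e^{-t\norm{g}^\alpha}$ for all $t\ge0$ and $g\in G$.

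Let $(\F_t)_{t\ge0}$ be the filtration generated by $L$. For $s<t$ and $g\in G$, the increment $(L(t)-L(s))g$ is independent of every finite family of variables $L(r)g'$ with $r\le s$, and therefore of $\F_s$. Thus
\begin{equation}\label{eq.one-step}
E\Big[\exp\Big(i\big(L(t)-L(s)\big)g+(t-s)\norm{g}^\alpha\Big)\,\Big|\,\F_s\Big]=1 .
\end{equation}

We need one result from the theory of cylindrical measures, and only in order to define the integral. For $F\in L_2(G,H)$ and $s<t$ there is an $H$-valued random variable $F(L(t)-L(s))$, the \emph{Radonified increment}, such that for each $h\in H$
\begin{equation}\label{eq.radon}
\big\langle F(L(t)-L(s)),h\big\rangle=\big(L(t)-L(s)\big)(F^*h)\qquad\text{a.s.;}
\end{equation}
see \cite[Th.\ VI.5.2 and Pr.\ VI.5.3]{VTC87}. By separability of $H$, this property determines it up to a null set.

\section{Predictable integrands}

The two definitions in this section are those of \cite[Sec.\ 4]{BR22}.

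\begin{definition}
An \emph{adapted step process} is a process of the form
\begin{equation}\label{eq.step}
\Psi=\Theta_0\1_{\{0\}}+\sum_{k=1}^N\Theta_k\1_{(t_{k-1},t_k]},\qquad 0=t_0<\dots<t_N=T,
\end{equation}
where each $\Theta_k$ takes finitely many values, $\Theta_0$ is $\F_0$-measurable, and $\Theta_k$ is $\F_{t_{k-1}}$-measurable for $k\ge1$. Those with values in $L_2(G,H)$ form the space $\SHS$. Those with values in the closed unit ball of $L(H,H)$ form the set $\Sop$.
\end{definition}

The integral of $\Psi\in\SHS$ is
\[
I(\Psi):=\int_0^T\Psi\dd L:=\sum_{k=1}^N\sum_F\1_{\{\Theta_k=F\}}\,F\big(L(t_k)-L(t_{k-1})\big),
\]
where $F$ runs through the values of $\Theta_k$. By \eqref{eq.radon}, the integral does not depend on the partition, is linear, and satisfies $I(O\Psi)=OI(\Psi)$ for $O\in L(H,H)$. Passing to a common partition shows that two step processes whose paths agree on an event have a.s.\ the same integral on that event. We put
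\begin{equation}\label{eq.rho}
\rho(\Psi):=\sup_{\Gamma\in\Sop}E\big[\norm{I(\Gamma\Psi)}\wedge1\big].
\end{equation}

The predictable $\sigma$-algebra $\mathcal P$ on $\Omega\times[0,T]$ is generated by the rectangles $B\times(s,t]$ with $B\in\F_s$ and $B\times\{0\}$ with $B\in\F_0$. Let $P_T$ be the product of $P$ and Lebesgue measure on $[0,T]$.

\begin{definition}\label{de.integrable}
A predictable $L_2(G,H)$-valued process $\Psi$ is \emph{integrable} if there is a sequence $(\Psi_n)$ in $\SHS$, called an \emph{approximating sequence}, such that
\begin{enumerate}[\rm(1)]
\item $\Psi_n\to\Psi$ $P_T$-a.e.;
\item $\rho(\Psi_m-\Psi_n)\to0$ as $m,n\to\infty$.
\end{enumerate}
Its integral $I(\Psi)$ is the limit of $I(\Psi_n)$ in $L^0_P(\Omega,H)$. We write $\IHS$ for the class of integrable processes.
\end{definition}

For a predictable $L_2(G,H)$-valued process $\Psi$, set
\[
A_t(\Psi):=\int_0^t\hs{\Psi(s)}^\alpha\dd s\quad\text{for }t\in[0,T],\qquad A(\Psi):=A_T(\Psi).
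\]

\begin{lemma}\label{le.density}
If $\Psi$ is predictable and $A(\Psi)<\infty$ a.s., then there are $\Psi_n\in\SHS$ such that $\Psi_n\to\Psi$ $P_T$-a.e.\ and $A(\Psi_n-\Psi)\to0$ a.s.
\end{lemma}

\begin{proof}
Let $\mu$ be the restriction to $\mathcal P$ of the finite measure $(1+A(\Psi))^{-1}P_T$. Then $\int\hs{\Psi}^\alpha\dd\mu\le1$. Since $L_2(G,H)$ is separable, $\Psi$ is a limit in $L^\alpha(\mu)$ of $\mathcal P$-measurable functions with finitely many values. Moreover, every set in $\mathcal P$ can be approximated in $\mu$-measure by finite unions of the generating rectangles, because these unions form an algebra. Hence there are $\Psi_n\in\SHS$ with $\int\hs{\Psi_n-\Psi}^\alpha\dd\mu\le2^{-n}$. Summing over $n$ gives
\[
E\bigg[\frac1{1+A(\Psi)}\int_0^T\sum_{n=1}^\infty\hs{\Psi_n(t)-\Psi(t)}^\alpha\dd t\bigg]\le1 .
\]
The inner integral is therefore finite a.s., which implies both claims.
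\end{proof}

Let $L^\alpha:=L^\alpha_{\rm Leb}([0,T],L_2(G,H))$ be the Bochner space with its usual metric. Step processes have finitely many paths, so the process $\Psi$ in Lemma~\ref{le.density} is an a.s.\ limit of simple $L^\alpha$-valued random variables. Thus a predictable process $\Psi$ belongs to $L^0_P(\Omega,L^\alpha)$ if and only if $A(\Psi)<\infty$ a.s.

\section{A substitute for It\^o's isometry}

The goal of this section is the following estimate.

\begin{proposition}\label{pr.ito}
If $\Psi\in\SHS$ and $A(\Psi)\le\frac18$, then
\[
\tfrac1{12}\,E[A(\Psi)]\le E\big[\norm{I(\Psi)}^2\wedge1\big]\le12\,E[A(\Psi)].
\]
\end{proposition}

We first prove a lemma on deterministic step functions, which will be applied to the paths of $\Psi$. Let $\gamma$ be a standard Gaussian vector in $\R^d$, and let $E_\gamma$ denote integration with respect to $\gamma$ alone.

\begin{lemma}\label{le.gauss}
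Let $\psi\colon[0,T]\to L_2(G,\R^d)$ be a step function, and put
\[
a:=\int_0^T\hs{\psi(t)}^\alpha\dd t,\qquad v:=\int_0^T\norm{\psi(t)^*\gamma}^\alpha\dd t .
\]
If $a\le\frac18$, then $\frac14a\le E_\gamma[e^v-1]\le4a$ and $E_\gamma[e^{2v}]\le2$.
\end{lemma}

\begin{proof}
For a non-zero $F\in L_2(G,\R^d)$ let $\zeta_F:=\norm{F^*\gamma}/\hs{F}$. Diagonalising the matrix $FF^*$, whose trace is $\hs{F}^2$, we can write $\zeta_F^2=\sum_j\lambda_j\eta_j^2$ with standard normal variables $\eta_j$ and weights $\lambda_j\ge0$ of sum one. Concavity of $u\mapsto u^{\alpha/2}$ gives
\[
E_\gamma[\zeta_F^\alpha]\ge E_\gamma\big[|\eta_1|^\alpha\big]\ge E_\gamma\big[\1_{\{|\eta_1|\ge1\}}\big]\ge\tfrac14 .
\]
The bound $\zeta_F^\alpha\le1+\zeta_F^2$ and convexity of the exponential function give
\[
E_\gamma\big[e^{\zeta_F^\alpha/4}\big]\le e^{1/4}E_\gamma\big[e^{\eta_1^2/4}\big]=e^{1/4}\sqrt2\le2 .
\]
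We may assume $a>0$. Then $w:=v/a$ is a convex combination of variables of the form $\zeta_F^\alpha$, so that $E_\gamma[w]\ge\frac14$ and, by convexity again, $E_\gamma[e^{w/4}]\le2$. Since $a\le\frac18$, we have
\[
aw\le e^{aw}-1\le4a\big(e^{w/4}-1\big)\qquad\text{and}\qquad e^{2aw}\le e^{w/4}.
\]
Taking expectations proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr.ito}]
If $H$ is infinite-dimensional, let $\pi_d$ be the projection onto the span of the first $d$ vectors of an orthonormal basis. Then $\norm{I(\pi_d\Psi)}\uparrow\norm{I(\Psi)}$ and $A(\pi_d\Psi)\uparrow A(\Psi)$. By monotone convergence, we may therefore assume $H=\R^d$.

Write $\Psi$ as in \eqref{eq.step}, and put $X:=I(\Psi)$ and $V(h):=\int_0^T\norm{\Psi(t)^*h}^\alpha\dd t$. For fixed $h\in H$, the random variables
\[
Z_k:=\sum_F\1_{\{\Theta_k=F\}}\exp\Big(i\big(L(t_k)-L(t_{k-1})\big)(F^*h)+(t_k-t_{k-1})\norm{F^*h}^\alpha\Big)
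\]
are bounded and $\F_{t_k}$-measurable, and $E[Z_k\,|\,\F_{t_{k-1}}]=1$ by \eqref{eq.one-step}. Their product thus has expectation one, and by \eqref{eq.radon} it equals $e^{i\scapro{X}{h}+V(h)}$ a.s. Taking real parts and rearranging, we obtain
\[
E\big[e^{V(h)}-1\big]=E\big[e^{V(h)}\big(1-\cos\scapro{X}{h}\big)\big].
\]
Both integrands are non-negative. Integrating in $h$ against the law of $\gamma$ and using Tonelli's theorem gives $E[U]=E[W]$, where
\[
U:=E_\gamma\big[e^{V(\gamma)}-1\big],\qquad W:=E_\gamma\big[e^{V(\gamma)}\big(1-\cos\scapro{X}{\gamma}\big)\big].
\]

We now estimate $U$ and $W$ for fixed $\omega$. Lemma \ref{le.gauss} shows that
\[
\tfrac14A(\Psi)\le U\le4A(\Psi).
\]
The variable $\scapro{X}{\gamma}$ is centred normal with variance $\norm{X}^2$. Since $V\ge0$,
\[
W\ge E_\gamma\big[1-\cos\scapro{X}{\gamma}\big]=1-e^{-\norm{X}^2/2}\ge\tfrac13\big(\norm{X}^2\wedge1\big).
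\]
In the other direction, the Cauchy-Schwarz inequality, Lemma \ref{le.gauss} and the bound $(1-\cos u)^2\le(u^4/4)\wedge4$ yield
\[
W\le\sqrt2\,\Big(\big(\tfrac34\norm{X}^4\big)\wedge4\Big)^{1/2}\le3\big(\norm{X}^2\wedge1\big).
\]
Inserting these bounds into $E[U]=E[W]$ gives both inequalities.
\end{proof}

\section{Characterisation of the integrable processes}

We can now prove the theorem of Bod\'o and Riedle \cite[Th.\ 6.1]{BR22}.

\begin{theorem}\label{th.main}
Let $L$ be a canonical $\alpha$-stable cylindrical L\'evy process in $G$, where $\alpha\in(0,2)$. A predictable $L_2(G,H)$-valued process $\Psi$ belongs to $\IHS$ if and only if it belongs to $L^0_P\big(\Omega,L^\alpha_{\rm Leb}([0,T],L_2(G,H))\big)$, that is, if and only if $A(\Psi)<\infty$ a.s.
\end{theorem}

The remaining step is to remove the restriction on $A(\Psi)$ in Proposition~\ref{pr.ito}.

\begin{lemma}\label{le.two-sided}
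Every $\Psi\in\SHS$ satisfies
\begin{equation}\label{eq.two-sided}
\tfrac1{96}\,E[A(\Psi)\wedge1]\le\rho(\Psi)\le\big(20\,E[A(\Psi)\wedge1]\big)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Write $A:=A(\Psi)$ and define $\tau:=T\wedge\inf\{t\in[0,T]:A_t(\Psi)\ge\frac18\}$, with $\inf\emptyset=\infty$. As $\Psi$ has only finitely many paths, the values of $\tau$ are contained in a finite partition $0=s_0<\dots<s_M=T$. For $t<T$ we have $\{\tau>t\}=\{A_t(\Psi)<\frac18\}\in\F_t$. Hence
\[
\Gamma_\tau:=\1_{[0,\tau]}\,{\rm Id}=\Big(\1_{\{0\}}+\sum_{j=1}^M\1_{\{\tau>s_{j-1}\}}\1_{(s_{j-1},s_j]}\Big)\,{\rm Id}
\]
belongs to $\Sop$. By continuity of $t\mapsto A_t(\Psi)$, we have $A(\Gamma_\tau\Psi)=A\wedge\frac18$. Proposition \ref{pr.ito} now gives
\[
\rho(\Psi)\ge E\big[\norm{I(\Gamma_\tau\Psi)}^2\wedge1\big]\ge\tfrac1{12}E\big[A\wedge\tfrac18\big]\ge\tfrac1{96}E[A\wedge1].
\]

For the upper bound, let $\Gamma\in\Sop$. Then $A(\Gamma\Gamma_\tau\Psi)\le A\wedge\frac18$, and the paths of $\Gamma\Psi$ and $\Gamma\Gamma_\tau\Psi$ agree on $\{A<\frac18\}$. Proposition \ref{pr.ito} and Markov's inequality imply
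\[
E\big[\norm{I(\Gamma\Psi)}^2\wedge1\big]\le12\,E\big[A\wedge\tfrac18\big]+P\big(A\ge\tfrac18\big)\le20\,E\big[A\wedge\tfrac18\big].
\]
The claim follows from the Cauchy-Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.main}]
Suppose that $A(\Psi)<\infty$ a.s., and choose $(\Psi_n)$ as in Lemma \ref{le.density}. By \eqref{eq.triangle} and bounded convergence, $E[A(\Psi_m-\Psi_n)\wedge1]\to0$ as $m,n\to\infty$. The upper bound in \eqref{eq.two-sided} shows that $(\Psi_n)$ is an approximating sequence, and so $\Psi\in\IHS$.

Conversely, let $\Psi\in\IHS$ have the approximating sequence $(\Psi_n)$. Fatou's lemma, applied first in $t$ and then in $\omega$, and the lower bound in \eqref{eq.two-sided} give
\begin{equation}\label{eq.fatou}
\begin{split}
E[A(\Psi-\Psi_n)\wedge1]&\le\liminf_{m\to\infty}E[A(\Psi_m-\Psi_n)\wedge1]\\
&\le96\liminf_{m\to\infty}\rho(\Psi_m-\Psi_n).
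\end{split}
\end{equation}
The right-hand side tends to $0$ as $n\to\infty$. Since $A(\Psi_n)$ is finite, \eqref{eq.triangle} shows that $A(\Psi-\Psi_n)=\infty$ whenever $A(\Psi)=\infty$. Thus the left-hand side is at least $P(A(\Psi)=\infty)$ for every $n$, and this probability must be zero.
\end{proof}

By \eqref{eq.fatou} and \eqref{eq.two-sided}, any two approximating sequences $(\Psi_n)$ and $(\Psi_n')$ for $\Psi$ satisfy $\rho(\Psi_n-\Psi_n')\to0$. This confirms that $I(\Psi)$ is well defined and linear in $\Psi$. For $\Gamma\in\Sop$, the sequence $(\Gamma\Psi_n)$ is an approximating sequence for $\Gamma\Psi$, so \eqref{eq.rho} makes sense for all $\Psi\in\IHS$. We obtain the following quantitative form of \cite[Cor.\ 6.3]{BR22}.

\begin{corollary}\label{co.two-sided}
The inequalities \eqref{eq.two-sided} hold for every $\Psi\in\IHS$.
\end{corollary}

\begin{proof}
Choose $(\Psi_n)$ as in Lemma \ref{le.density}, so that $A(\Psi_n)\to A(\Psi)$ a.s. For each $\Gamma\in\Sop$ we have $I(\Gamma\Psi_m)\to I(\Gamma\Psi)$ in probability. Together with subadditivity of $\rho$, this gives
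\[
|\rho(\Psi)-\rho(\Psi_n)|\le\rho(\Psi-\Psi_n)\le\liminf_{m\to\infty}\rho(\Psi_m-\Psi_n),
\]
which tends to $0$ as $n\to\infty$. Now pass to the limit in \eqref{eq.two-sided} for $\Psi_n$.
\end{proof}

Dominated convergence in the semi-martingale topology, as obtained in the proof of \cite[Th.\ 6.5]{BR22}, follows directly.

\begin{corollary}
Let $\Psi_n,\Upsilon\in\IHS$ and let $\Psi$ be predictable. Suppose that $\Psi_n\to\Psi$ and $\hs{\Psi_n}\le\hs{\Upsilon}$ for all $n$, $P_T$-a.e. Then $\Psi\in\IHS$ and $\rho(\Psi_n-\Psi)\to0$.
\end{corollary}

\begin{proof}
We have $A(\Psi)\le A(\Upsilon)<\infty$ a.s., so $\Psi\in\IHS$ by Theorem \ref{th.main}. Lebesgue's theorem, applied to each path with the majorant $4\hs{\Upsilon}^\alpha$, shows that $A(\Psi_n-\Psi)\to0$ a.s. Corollary \ref{co.two-sided} gives $\rho(\Psi_n-\Psi)\to0$.
\end{proof}

\begin{remark}
{\rm If $\Psi$ is deterministic, then so is $\Gamma_\tau$, and Lemma \ref{le.two-sided} remains valid when the supremum in \eqref{eq.rho} is restricted to deterministic $\Gamma$. Since step functions are dense in $L^\alpha$, the same proof also gives the characterisation of deterministic integrands in \cite[Th.\ 3.4]{BR22}.}
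\end{remark}

\end{document}
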